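\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frp}{{\mathfrak p}}
\newcommand{\frq}{{\mathfrak q}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\Sha}{\mathrm{III}}
\newcommand{\Brt}{\operatorname{Br}_{\mathrm{tr}}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
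\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\title[Brauer groups of abelian surfaces of Picard number four]{Transcendental Brauer groups of abelian surfaces of Picard number four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian surface over a number field which is geometrically isogenous to the square of a CM elliptic curve. We determine the transcendental part of the Brauer group of $A$ at every prime. This extends Newton's computation for $E\times E$, where $E$ has complex multiplication by a maximal order, to arbitrary orders, isogenies and twists, including surfaces which are not products over the base field. We list the groups which occur. We also prove a local-global principle for descending geometric Brauer classes on abelian surfaces of any Picard number. It can fail for just one type of Galois action on the N\'eron--Severi lattice.
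\end{abstract}

\maketitle

\section{Introduction}

To compute the Brauer--Manin obstruction on a smooth projective variety $X$ over a number field $L$, one must first find its Brauer group. The Picard group of $\overline X=X\times_L\overline L$ controls the algebraic part $\Br_1(X)=\ker(\Br(X)\to\Br(\overline X))$. It gives no such description of the transcendental part
\[\Brt(X)=\Br(X)/\Br_1(X)\subset\Br(\overline X).\]
For abelian varieties and K3 surfaces this group is finite, by a theorem of Skorobogatov and Zarhin \cite{SZ08}, but it can be smaller than the group of Galois invariants in $\Br(\overline X)$.

For a product of two elliptic curves, the same authors \cite{SZ12} described $\Brt$ in terms of homomorphisms between torsion subgroups. Newton \cite{Newton} turned this into a formula for $E\times E$ when $E/L$ has complex multiplication by the ring of integers of an imaginary quadratic field $K$. For odd $\ell$ the $\ell$-primary part is $(\bbZ/\ell^m)^2$ if $K\subset L$ and $\bbZ/\ell^m$ otherwise, where $m$ is read off from the Gr\"ossencharacter of $E$. She also settled the case $\ell=2$. Classes of odd order on products of two curves over $\bbQ$ with the same maximal order were studied by Ieronymou and Skorobogatov \cite{IS} and by Alaa Tawfik and Newton \cite{AN}. For non-maximal orders, and for surfaces which only become products over $\overline L$, Balestrieri, Johnson and Newton \cite{BJN} obtained upper bounds. For K3 surfaces with complex multiplication by a maximal order, see Valloni \cite{Valloni} and Monnet \cite{Monnet}.

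In this paper we compute $\Brt(A)$ for every abelian surface $A/L$ such that $\Abar$ is isogenous to the square of a CM elliptic curve. Equivalently \cite{SM}, the lattice $\NS=\NS(\Abar)$ has rank four. Let $D<0$ be its discriminant, $\NS^*$ its dual, and $G$ the finite group through which Galois acts on it. The centre of $\End(\Abar)\otimes\bbQ$ is $K=\bbQ(\sqrt D)$.

Let $\frq$ be a prime of $KL$ of good reduction for $A$, of absolute norm $\mathbf N\frq$, and let $g\in G$ be a Frobenius element at $\frq$. For $\frq\nmid\ell$, the determinant over $K\otimes\bbQ_\ell$ of Frobenius on $V_\ell A$ is an element $\psi(\frq)\in K$ independent of $\ell$ \cite[Theorem 2.1.2]{Ribet}. Put
\begin{equation}\label{eq:beta}
b(\frq)=\frac{2\,\mathbf N\frq-\psi(\frq)-\overline{\psi(\frq)}}{[(\NS^*)^g:\NS^g]},
\qquad
\beta=\prod_\ell\ell^{\,\min_{\frq\nmid\ell}\ord_\ell b(\frq)}.
\end{equation}

\begin{theorem}\label{thm:main}
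Let $A/L$ be an abelian surface of geometric Picard number four. Then $\beta=en^2$ for a positive integer $n$ and some $e\in\{1,2,3\}$.
\begin{enumerate}
\item Suppose that $K\subset L$. If $e\neq2$, or if the Sylow $2$-subgroups of $G$ are cyclic, then
\[\Brt(A)\cong\bbZ/n\times\bbZ/en.\]
In the remaining case $\Brt(A)$ is this group or $(\bbZ/n)^2$, according to the criterion in Theorem \ref{thm:caseI}.
\item Suppose that $K\not\subset L$. Then $\Brt(A)$ has the same odd part as
\[\begin{cases}\bbZ/3n&\text{if $e=3$ and $3$ divides $|H^1(G,\NS^*)|$,}\\ \bbZ/n&\text{otherwise.}\end{cases}\]
Its $2$-primary part is given by Theorem \ref{thm:caseIItwo}.
\end{enumerate}
\end{theorem}

In the two cases postponed to the body of the paper, the answer at $2$ is an explicit subgroup of $\Br(\Abar)$, found from finitely many conditions indexed by elements of $G$. It is not a function of $\beta$. Indeed, some further input is unavoidable: over $\bbQ$, the squares of $y^2=x^3-x$ and $y^2=x^3+4x$ have the same $\psi$ and the same Galois lattice $\NS$, but their transcendental Brauer groups are $(\bbZ/2)^2$ and $\bbZ/2$ \cite[\S3]{Newton}.

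For products $E\times E'$, with any orders and any twists, we evaluate these conditions in Theorem \ref{thm:product}. For example, let $E$ have complex multiplication by an order of conductor $f$ whose only units are $\pm1$. For $A=E\times E$ we then have $e=1$, and $n$ is the largest integer such that $KL$ contains the ring class field of conductor $nf$. Newton's theorem is the case of Corollary \ref{cor:ringclass} in which $E=E'$ and the order is maximal. By \cite[Theorem 2.4]{SZ12}, our results on odd order torsion hold equally for the Kummer surface of $A$.

Twisting produces groups which are not seen on $E\times E$. The full list is as follows.

\begin{theorem}\label{thm:list}
As $L$ runs over number fields and $A/L$ over abelian surfaces of geometric Picard number four, the groups which occur as $\Brt(A)$ are exactly
\[\begin{array}{ll}
\bbZ/r\times\bbZ/r,\quad \bbZ/r\times\bbZ/2r,\quad \bbZ/r\times\bbZ/3r&\text{when }K\subset L,\\[2pt]
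\bbZ/r,\quad \bbZ/2r\times\bbZ/2&\text{when }K\not\subset L,
\end{array}\]
where $r$ is any positive integer.
\end{theorem}

The proofs treat one Galois element at a time. This is justified by a local-global principle which needs no hypothesis on the Picard number. Call an abelian surface \emph{exceptional} if $G\cong(\bbZ/2)^2$ and the orthogonal complement of $\NS^G$ in $\NS$ is isomorphic as a $G$-module to $\bbZ[G]/\bbZ\sum_{g\in G}g$. An exceptional surface has geometric Picard number four.

\begin{theorem}\label{thm:localglobal}
Let $A/L$ be any abelian surface. Let $\alpha\in\Br(\Abar)$ be a Galois-invariant class which comes from $\Br(A\times_LL_\frp)$ for almost all primes $\frp$ of $L$. If $A$ is not exceptional, or if $\alpha$ has odd order, then $\alpha$ comes from $\Br(A)$. If $A$ is exceptional, then $\Brt(A)$ has odd order.
\end{theorem}

The principle does fail for a class of order $2$ on a twist of the Jacobian of $y^2=x^5-x$; see Example \ref{ex:bolza}.

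Several ingredients come from earlier work. Colliot-Th\'el\`ene and Skorobogatov \cite{CTS} used the discriminant group of $\NS$, together with the description of $H^2(L,A^\vee)$ by real places, to bound the index of $\Brt$ in the Galois invariants. Gvirtz and Skorobogatov \cite{GS} used discriminant groups for exact computations on diagonal surfaces. The shape of $b(\frq)$ is that of the Artin--Tate formula. Theorem \ref{thm:localglobal} rests on a theorem of Kunyavskii \cite{Kun} about three-dimensional tori.

Section \ref{compute} contains the proofs of Theorems \ref{thm:main} and \ref{thm:localglobal}. Section \ref{products} specialises to products of elliptic curves. The examples in Section \ref{examples} complete the proof of Theorem \ref{thm:list}.

\subsection{Notation}
Throughout, $\overline L$ is embedded in $\bbC$.

\smallskip
\begin{tabular}{ll}
$\Gamma_F$ & the absolute Galois group of a field $F$\\
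$\Gamma_0$ & the kernel of $\Gamma_L\to G$\\
$M[r]$, $M\{\ell\}$ & the $r$-torsion and the $\ell$-primary part of an abelian group $M$\\
$M_\bbQ$, $M^*$ & $M\otimes\bbQ$, and the dual of a lattice $M$ inside $M_\bbQ$\\
$x\cdot y$, $x^2$ & the intersection pairing, and $x\cdot x$\\
$\Nm$ & the norm of a quadratic algebra\\
$\cO_c$, $\hO_c$ & the order $\bbZ+c\cO_K$ and its profinite completion\\
$K[c]$ & the ring class field of $\cO_c$.
\end{tabular}

\section{Computing the transcendental Brauer group}\label{compute}

\subsection{Preliminaries}
In this subsection $A/L$ is any abelian surface. Fix a prime $\ell$. The lattice $H=H^2(\Abar,\bbZ_\ell(1))$ is even and unimodular, and $N=\NS\otimes\bbZ_\ell$ is a primitive sublattice. Let $T=N^\perp$. The orthogonal projections map $H$ onto $T^*$ and onto $N^*$, and they identify the Galois modules
\[\Delta:=H/(T\oplus N)=T^*/T=N^*/N.\]
For $x\in T_\bbQ$ and $y\in N_\bbQ$, we have $x+y\in H$ exactly when $x\in T^*$, $y\in N^*$ and their classes in $\Delta$ agree. Write $\cB=\Br(\Abar)\{\ell\}$ and $B=\Brt(A)\{\ell\}$. The Kummer sequence gives
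\begin{equation}\label{eq:kummer}
0\to N_\bbQ/N\to H_\bbQ/H\to\cB\to0,
\end{equation}
so that $\cB=T_\bbQ/T^*$.

\begin{proposition}\label{prop:lift}
The group $B$ is the image of $(H_\bbQ/H)^{\Gamma_L}$ in $\cB$.
\end{proposition}

\begin{proof}
Put $\mu=\mu_{\ell^\infty}$. The map $H^2(A,\mu)\to\Br(A)\{\ell\}$ is surjective and $H^2(\Abar,\mu)=H_\bbQ/H$. So we must show that $H^2(A,\mu)\to H^2(\Abar,\mu)^{\Gamma_L}$ is surjective. Since $A$ has a rational point, the only obstruction in the Hochschild--Serre spectral sequence is the differential with values in
\[H^2(L,H^1(\Abar,\mu))=H^2(L,A^\vee(\overline L)\{\ell\})=H^2(L,A^\vee)\{\ell\}.\]
Now $H^2(L,A^\vee)=\bigoplus_{v\text{ real}}H^2(L_v,A^\vee)$ by \cite[Theorem I.6.26(c)]{Milne}. By functoriality, it suffices to prove the surjectivity when $A$ is defined over $\bbR$.

Let $\kappa$ be complex conjugation. Like any lattice with an involution, $\Lambda=H_1(A(\bbC),\bbZ)$ is a direct sum of stable sublattices $\Lambda_i$, each of rank one or isomorphic to $\bbZ[\langle\kappa\rangle]$. An invariant class in $H^2(\Abar,\mu)$ is an equivariant alternating form $\phi:\Lambda\times\Lambda\to\mu$. Define a bilinear form $f$ on $\Lambda_i\times\Lambda_j$ to be $\phi$ if $i<j$, zero if $i>j$, and an alternating form with $2f=\phi$ if $i=j$. It is equivariant, because $\kappa$ acts as $-1$ on both $\bigwedge^2\Lambda_i$ and $\mu$. Also $\phi(x,y)=f(x,y)-f(y,x)$.

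For large $k$, the form $f$ is a pairing on $A[\ell^k]$. Multiplication by $\ell^k$ defines a torsor, with a class in $H^1(A,A[\ell^k])$. As in \cite[\S3]{SZ12}, take the cup product of this class with itself and apply $f$. The result lies in $H^2(A,\mu)$ and has geometric image $\pm\phi$.
\end{proof}

The divisibility of $\mu$ matters here. With other coefficients the differential can be non-zero \cite{PS}.

\begin{definition}\label{def:Bsigma}
For $\sigma\in\Gamma_L$, let $\Delta_\sigma$ be the image of $N^*\cap(\sigma-1)N_\bbQ$ in $\Delta$, and let $T_\sigma$ be the preimage of $\Delta_\sigma$ in $T^*$. Put
\[B_\sigma=\{x\in T_\bbQ\mid(\sigma-1)x\in T_\sigma\}/T^*\subset\cB.\]
\end{definition}

We have $(\sigma-1)x\in T_\sigma$ if and only if $(\sigma-1)(x+y)\in H$ for some $y\in N_\bbQ$. Hence $B_\sigma$ is well defined, and it is the image of $(H_\bbQ/H)^\sigma$. In particular $B\subset B_\sigma\subset\cB^\sigma$.

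For a $G$-lattice $P$, let $\Sha^2_\omega(G,P)$ be the group of classes in $H^2(G,P)$ which vanish on all cyclic subgroups. We use the following theorem of Kunyavskii \cite[Proposition 1]{Kun}; its translation from tori to lattices is recalled in \cite[\S1]{HKY}. \emph{If $P$ is a faithful $G$-lattice of rank at most $3$, then $\Sha^2_\omega(G,P)=0$, unless $G$ is the transitive subgroup $(\bbZ/2)^2$ or $A_4$ of $S_4$ and $P\cong\bbZ^4/\bbZ(1,1,1,1)$. In those two cases it has order $2$.}

\begin{proposition}\label{prop:sha}
The index of $B$ in $\bigcap_{\sigma\in\Gamma_L}B_\sigma$ is at most $2$. It is $1$ unless $\ell=2$ and either $A$ is exceptional, or $\NS$ has rank four and $G\cong A_4$.
\end{proposition}

\begin{proof}
Let $z\in H_\bbQ/H$ lift an element of the intersection. The cocycle $\sigma\mapsto(\sigma-1)z$ has its value at $\sigma$ in $(\sigma-1)(N_\bbQ/N)$. So it factors through $G$ and is a coboundary on each cyclic subgroup. Since $H^1(G,\NS\otimes\bbQ/\bbZ)=H^2(G,\NS)$, Proposition \ref{prop:lift} and \eqref{eq:kummer} embed $(\bigcap B_\sigma)/B$ in $\Sha^2_\omega(G,\NS)\{\ell\}$.

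Let $P\subset\NS$ be the orthogonal complement of an invariant ample class. It is a faithful $G$-lattice of rank at most $3$, and $\NS/P\cong\bbZ$. For each subgroup $C\subset G$ the sequence
\[0\to H^2(C,P)\to H^2(C,\NS)\to H^2(C,\bbZ)\]
is exact, and $\Sha^2_\omega(G,\bbZ)=0$. Therefore $\Sha^2_\omega(G,\NS)=\Sha^2_\omega(G,P)$, and Kunyavskii's theorem applies.
\end{proof}

\subsection{The contribution of a single Galois element}
From now on $\NS$ has rank four, except where stated otherwise. Let $G'$ be the image of $\Gamma_{KL}$ in $G$, and put $B'=\Brt(A\times_LKL)\{\ell\}$. The first lemma collects standard facts.

\begin{lemma}\label{lem:cm}
\begin{enumerate}
\item The lattice $T$ is free of rank one over an order $\cO=\bbZ_\ell[\omega]$ of $K\otimes\bbQ_\ell$, and $(\alpha x)^2=\Nm(\alpha)x^2$ for $\alpha\in\cO$. We have $T=\delta T^*$, where $\delta=\sqrt D\in\bbZ_\ell(\omega-\overline\omega)$. If $D$ is even then $\delta/2\in\cO$.
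\item The group $\Gamma_{KL}$ acts on $T$ through a character $u:\Gamma_{KL}\to\cO^\times$ with values of norm one. At a good prime $\frq\nmid\ell$, its value on Frobenius is $\psi(\frq)/\mathbf N\frq$ up to conjugation. The elements of $\Gamma_L\setminus\Gamma_{KL}$ act on $T$ as reflections.
\item We have $\det(\sigma|N)=\det(\sigma|T)$ for all $\sigma\in\Gamma_L$. In particular $\Gamma_0\subset\Gamma_{KL}$. An element $g\neq1$ of $G'$ has order $r\in\{2,3,4,6\}$, and $(g-1)N_\bbQ$ is a plane killed by $\Phi_r(g)$, where $\Phi_r$ is the cyclotomic polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $V=H_1(A(\bbC),\bbQ)$ has dimension two over $K$, and the complex structure on $V\otimes\bbR$ comes from $K\otimes\bbR$. So the transcendental part of $H^2(A(\bbC),\bbQ)$ is the $K$-line $\Hom_\bbQ(\bigwedge^2_KV,\bbQ)$. An isogeny $\alpha\in K$ has degree $\Nm(\alpha)^2$ and acts on this line by $\alpha^2$. Hence the intersection form on the line is a multiple of the norm form. By \cite[\S7]{Cox}, the transcendental lattice, which is even of determinant $-D$, is an invertible ideal $\mathfrak a$ of an order $\bbZ[\omega]$, with pairing $n_0\Tr(x\overline y)/\Nm\mathfrak a$ for an integer $n_0$. Its dual is $\delta^{-1}\mathfrak a$, where $\delta=n_0(\omega-\overline\omega)$ and $\delta^2=D$. If $D$ is even then all pairings in $T$ are even, so $\frac12T\subset T^*$. This gives (1).

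The centre $K$ acts on the tangent space of $\Abar$ by scalars. So $\sigma$ acts on $V_\ell A$, and on $T_\bbQ$, linearly over $K$ if $\sigma\in\Gamma_{KL}$ and antilinearly otherwise. It acts on $T$ by an isometry. Taking the Tate twist into account, Frobenius acts by $\mathbf N\frq/\psi(\frq)$, which is the conjugate of its inverse. This gives (2).

The determinant of $V_\ell A$ over $\bbQ_\ell$ is the square of the cyclotomic character, so $\det(\sigma|H)=1$. Thus $G'$ fixes an ample class and acts by rotations on its orthogonal complement, a definite lattice of rank three. This gives (3).
\end{proof}

For $\sigma\in\Gamma_{KL}$, let $k(\sigma)$ be the supremum of the integers $k\geq1$ with $u(\sigma)\equiv1\pmod{\ell^k\delta\cO}$, or $0$ if there are none. Put $c(\sigma)=2$ if the image of $\sigma$ in $G$ has order $2$ or $4$, $c(\sigma)=3$ if it has order $3$, and $c(\sigma)=1$ otherwise. Note that $c(\sigma)$ does not depend on $\ell$.

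\begin{lemma}\label{lem:one}
Let $\sigma\in\Gamma_{KL}$, and write $u=u(\sigma)$, $k=k(\sigma)$, $c=c(\sigma)$. If $u=1$ then $B_\sigma=\cB$. If $u\neq1$, the following hold.
\begin{enumerate}
\item If $k\geq1$ then $(u-1)\cO=\ell^k\delta\cO$. If $k=0$ then $\delta\in(u-1)\cO$. In both cases the image of $(T_\bbQ/T)^\sigma$ in $\cB$ is $\cB[\ell^k]$.
\item We have $\cB[\ell^k]\subset B_\sigma\subset\cB[c\ell^k]$. Consequently, $|B_\sigma|\geq\ell^{2j}$ implies $\cB[\ell^j]\subset B_\sigma$.
\item We have $\ord_\ell|B_\sigma|=\ord_\ell(2-u-\overline u)-\ord_\ell[(N^*)^\sigma:N^\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $u=1$ is clear. Otherwise $u-1$ is invertible in $K\otimes\bbQ_\ell$, since $u$ has norm one.

(1) By Hilbert's Theorem 90, $u=\gamma/\overline\gamma$, where $\gamma=s+t\omega$ and $s,t\in\bbZ_\ell$ are not both divisible by $\ell$. Then $(u-1)\overline\gamma=t(\omega-\overline\omega)$. If $t$ is a unit, then $\delta\in(u-1)\cO$. If not, then $\gamma$ is a unit and $(u-1)\cO=\ell^i\delta\cO$ for some $i\in\bbZ$. This proves the first two assertions. They show that $(u-1)^{-1}T+T^*=\ell^{-k}T^*$, which is the third.

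(2) The first inclusion follows from (1). Let $r$ be the order of $\sigma$ in $G$. Put $\Phi=\Phi_r$ if $r>1$ and $\Phi=1$ if $r=1$, so that $\Phi(1)=c$. Suppose that $(\sigma-1)(x+y)\in H$ with $x\in T_\bbQ$ and $y\in N_\bbQ$. Applying $\Phi(\sigma)$ removes $y$ and gives $(u-1)\Phi(u)x\in H\cap T_\bbQ=T$. By (1), the class of $\Phi(u)x$ lies in $\cB[\ell^k]$. This class is that of $cx$, because $\sigma$ fixes $x$ in $\cB$. The last assertion holds because $\ord_\ell c\leq1$.

(3) Multiplication by $u-1$ identifies $B_\sigma$ with $T_\sigma/(u-1)T^*$, and $\Nm(u-1)=2-u-\overline u$. So it suffices to show that $[\Delta:\Delta_\sigma]=[(N^*)^\sigma:N^\sigma]$. The orthogonal projection $p:N_\bbQ\to N_\bbQ^\sigma$ has kernel $(\sigma-1)N_\bbQ$, whence $\Delta/\Delta_\sigma=p(N^*)/p(N)$. The lattices $p(N^*)$ and $p(N)$ are dual to $N^\sigma$ and $(N^*)^\sigma$ respectively.
\end{proof}

\begin{definition}
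Put $m=m(\ell)=\min_{\sigma\in\Gamma_{KL}}k(\sigma)$ and
\[\Gamma(\ell)=\{\sigma\in\Gamma_{KL}\mid k(\sigma)>m\}.\]
Call $\ell$ \emph{critical} if $c(\sigma)=\ell$ for every $\sigma\in\Gamma_{KL}\setminus\Gamma(\ell)$.
\end{definition}

By Lemma \ref{lem:one}(1) and Proposition \ref{prop:lift},
\begin{equation}\label{eq:lower}
\cB[\ell^m]=\operatorname{im}\bigl((T_\bbQ/T)^{\Gamma_{KL}}\to\cB\bigr)\subset B'.
\end{equation}
The finiteness theorem of \cite{SZ08} now shows that $m(\ell)$ is finite, and zero for almost all $\ell$. So $\Gamma(\ell)$, the kernel of $u$ modulo $\ell^{m+1}\delta$, is a proper normal subgroup of $\Gamma_{KL}$. Lemma \ref{lem:one}(3) and the Chebotarev density theorem give
\begin{equation}\label{eq:betamin}
\ord_\ell\beta=\min_{\sigma\in\Gamma_{KL}}\ord_\ell|B_\sigma|.
\end{equation}
They also show that omitting finitely many $\frq$ from \eqref{eq:beta} does not change $\beta$.

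\begin{proposition}\label{prop:critical}
\begin{enumerate}
\item If $\ell$ is not critical, then $\ord_\ell\beta=2m$ and $B'=\bigcap_{\sigma\in\Gamma_{KL}}B_\sigma=\cB[\ell^m]$.
\item If $\ell$ is critical, then $\Gamma_{KL}/\Gamma(\ell)$ is a non-trivial $\ell$-group and a quotient of $G'$. We have $B_\sigma\subset\cB[\ell^{m+1}]$ for $\sigma\in\Gamma_{KL}\setminus\Gamma(\ell)$. The group $\Gamma(\ell)$ fixes $\cB[\ell^{m+1}]$ pointwise, and $\Gamma_0$ fixes every lift to $H_\bbQ/H$ of an element of $\cB[\ell^{m+1}]$.
\item At most one prime is critical. Hence $\beta=en^2$ with $e\in\{1,2,3\}$, and $e$ is critical if $e>1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) There is a $\sigma$ with $k(\sigma)=m$ and $\ell\nmid c(\sigma)$. Then $B_\sigma=\cB[\ell^m]$ by Lemma \ref{lem:one}(2). Now use \eqref{eq:lower} and \eqref{eq:betamin}.

(2) We have $\Gamma_0\subset\Gamma(\ell)$, since $c=1$ on $\Gamma_0$. Every element of $\Gamma_{KL}\setminus\Gamma(\ell)$ has $\ell$-power order in $G'$. This proves the first assertion, and Lemma \ref{lem:one}(2) gives the second. Finally, $(\gamma-1)x\in\delta T^*=T$ for $\gamma\in\Gamma(\ell)$ and $x\in\ell^{-m-1}T^*$.

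(3) Only $2$ and $3$ can be critical. If both were, then $\Gamma_{KL}=\Gamma(2)\cup\Gamma(3)$, since $c(\sigma)$ cannot equal both $2$ and $3$. But no group is a union of two proper subgroups.
\end{proof}

\subsection{Exceptional surfaces and the local-global principle}

\begin{proposition}\label{prop:exceptional}
If $A$ is exceptional, then $K\subset L$ and $\Brt(A)\{2\}=0$.
\end{proposition}

\begin{proof}
Take $\ell=2$ and write $G=\{1,g_1,g_2,g_3\}$. Let $h$ generate $N^G$ and let $P=h^\perp\subset N$. The hypothesis says that
\[P=\bigl\langle a_1,\ a_2,\ a_3,\ \tfrac12(a_1+a_2+a_3)\bigr\rangle,\]
where $g_ia_i=a_i$ and $g_ia_j=-a_j$ for $i\neq j$. Each $g_i$ has determinant $1$, so $K\subset L$. The $a_i$ are primitive and pairwise orthogonal. Put $a_i^*=a_i/a_i^2$ and $h^*=h/h^2$. The lattice $N^*$ projects onto $\bbZ_2h^*$ and onto
\[P^*=\Bigl\{\sum y_ia_i^*\ \Big|\ y_i\in\bbZ_2,\ \sum y_i\text{ even}\Bigr\}.\]
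Choose $\sigma_i\in\Gamma_L$ above $g_i$ and put $u_i=u(\sigma_i)$. Suppose that $B\neq0$. Then there is a vector $z=x+y$, fixed by $\Gamma_L$ modulo $H$, with $x\in\frac12T^*\setminus T^*$ and $y\in N_\bbQ$.

\emph{Step 1: every $\sigma$ acts on $\Delta\cong\cO/\delta$ as $\pm1$.} We may assume that $D$ is even. Since $\sigma^2\in\Gamma_0$ and $B_{\sigma^2}\neq0$, Lemma \ref{lem:one} gives $u^2-1\in2\delta\cO$, where $u=u(\sigma)$. So $u-\overline u\in2\delta\cO$, and $u=s+t\delta$ with $s,t\in\bbZ_2$ and $(s-1)(s+1)=Dt^2$. One of $s\pm1$ has valuation $1$. The other therefore lies in $\frac D2\bbZ_2\subset\delta\cO$, as required.

\emph{Step 2: the lattice $N$.} By Step 1, some $g_i$ acts trivially on $\Delta$, say $g_1$. Then $(1-g_1)N^*=\langle2a_2^*,2a_3^*\rangle$ lies in $N$. As $N$ is even, $\ord_2a_2^2=\ord_2a_3^2=1$. Since $\frac12(a_1+a_2+a_3)$ has integral square, $v:=\ord_2a_1^2\geq2$. The same reasoning now shows that $g_2$ cannot act trivially on $\Delta$. So it acts as $-1$, and $2\Delta\neq0$. It follows that $8\mid D$, so $\delta/2$ is topologically nilpotent and
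\[u_2-1\in-2+\delta\cO\subset2\cO^\times.\]
We have $(1+g_2)N^*\subset N$. Applying $1+g_2$ to a vector of $N^*$ which projects to $h^*$, and using $2a_2^*\in N$, we get $2h^*\in N$. Thus $\ord_2h^2=1$ and
\[\ord_2D\leq\ord_2(h^2\det P)=1+v.\]

\emph{Step 3: the vector $z$.} Changing $z$ by an element of $H+\bbQ_2h$, we may assume that $y=\sum y_ia_i^*$, and we may alter $y$ by any element of $P^*$. The conditions $(1-g_i)y\in P^*$ say that the $2y_i$ are integers of the same parity. If they are even, we can arrange that $y_1=y_3=0$. Then $(u_2-1)x=(\sigma_2-1)z\in T$, so $x\in\frac12T\subset T^*$, which is false. Hence the $2y_i$ are units. The vectors
\[(1-\sigma_2)z=(1-u_2)x+2y_1a_1^*+2y_3a_3^*,\qquad(1-\sigma_1)z=(1-u_1)x+w,\]
where $w=2y_2a_2^*+2y_3a_3^*$, lie in $H$ and so have integral squares. The first gives $\ord_2x^2=-v-2$. Since $w^2\in\bbZ_2$, the second gives
\[\ord_2\Nm(1-u_1)\geq v+2>\ord_2D.\]
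By Lemma \ref{lem:one}(1), $1-u_1\in2\delta\cO$. Then $(1-u_1)x\in T$, and so $w\in N$. But $w$ is congruent to $\frac12(a_2+a_3)$ modulo $\langle a_2,a_3\rangle$, and this vector is not in $P$. This contradiction shows that $B=0$.
\end{proof}

\begin{theorem}\label{thm:intersection}
Let $A/L$ be any abelian surface and let $\ell$ be any prime. Then
\[\Brt(A)\{\ell\}=\begin{cases}0&\text{if $\ell=2$ and $A$ is exceptional,}\\ \bigcap_{\sigma\in\Gamma_L}B_\sigma&\text{otherwise.}\end{cases}\]
\end{theorem}

\begin{proof}
By Propositions \ref{prop:sha} and \ref{prop:exceptional}, we may assume that $\ell=2$, that $\NS$ has rank four and that $G\cong A_4$. This group has no quotient of order $2$. So $K\subset L$ by Lemma \ref{lem:cm}, and $2$ is not critical by Proposition \ref{prop:critical}(2). Now apply Proposition \ref{prop:critical}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:localglobal}]
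We may assume that $\alpha\in\cB$. The action of $\Gamma_L$ on the set of lifts of $\alpha$ to $H_\bbQ/H$ factors through a finite quotient, because an element of $\Gamma_0$ which fixes one lift fixes them all. If $\alpha$ comes from $\Br(A\times_LL_\frp)$, then each decomposition group at $\frp$ fixes some lift. By the Chebotarev density theorem, $\alpha\in B_\sigma$ for all $\sigma$. Theorem \ref{thm:intersection} completes the proof.
\end{proof}

\subsection{Case I: The base field contains $K$}

\begin{theorem}\label{thm:caseI}
Suppose that $K\subset L$. Then $\Brt(A)$ contains $\Br(\Abar)[n]$ with index $e$, and so is isomorphic to $\bbZ/n\times\bbZ/en$, unless $e=2$ and one of the following holds:
\begin{enumerate}
\item[(a)] $A$ is exceptional;
\item[(b)] for $\ell=2$, the groups $B_\sigma$ of smallest order are not all equal.
\end{enumerate}
If $e=2$ and \textup{(a)} or \textup{(b)} holds, then $\Brt(A)=\Br(\Abar)[n]$, and the Sylow $2$-subgroups of $G$ are not cyclic. When $e=2$, each of the groups compared in \textup{(b)} depends only on the image of $\sigma$ in $G$.
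\end{theorem}

\begin{proof}
By \eqref{eq:betamin} and Lemma \ref{lem:one}(2), every $B_\sigma$ contains $\cB[n]$. If $\ell\neq e$ then some $B_\sigma$ equals $\cB[n]$. If $\ell=e$, then the $B_\sigma$ of smallest order contain $\cB[n]$ with index $\ell$, and all the others contain $\cB[\ell n]$. In that case $\bigcap B_\sigma$ is the common value of the smallest groups if they agree, and it is $\cB[n]$ if they do not.

Theorem \ref{thm:intersection} identifies this intersection with $B$, unless $\ell=2$ and $A$ is exceptional. In that event $B=0$ and the intersection has order at most $2$, by Proposition \ref{prop:sha}. So $n$ is odd and $B=\cB[n]$.

Now let $\ell=e$. This prime is critical, and $\ord_\ell\beta=2m+1$. If $B_\sigma$ has smallest order then $\sigma\notin\Gamma(\ell)$, so $B_\sigma$ depends only on $\sigma\Gamma_0$ by Proposition \ref{prop:critical}(2).

It remains to show that if a Sylow $\ell$-subgroup $S$ of $G$ is cyclic, then $B=B_\sigma$ for some $\sigma$, for then $|B|=\ell^{2m+1}$. This covers $\ell=3$, since $G\subset\GL_3(\bbZ)$. Choose $\sigma$ whose image generates $S$. It also generates $\Gamma_L/\Gamma(\ell)$. Let $x\in B_\sigma$ and let $z\in H_\bbQ/H$ be a lift fixed by $\sigma$. By Proposition \ref{prop:critical}(2), $x$ is fixed by $\Gamma_L$, and $z$ is fixed by the preimage of $S$. Summing the translates of $z$ over $G/S$ shows that $[G:S]x\in B$. Hence $x\in B$.
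\end{proof}

\subsection{Case II: The base field does not contain $K$}
Here $G'$ has index $2$ in $G$. The group $B'$ is known by Theorem \ref{thm:caseI}, applied over $KL$ with the same $e$ and $n$.

\begin{theorem}\label{thm:caseIIodd}
Suppose that $K\not\subset L$ and that $\ell$ is odd. Then $B\cong\bbZ_\ell/n$, unless $\ell=e=3$ and $H^1(G,\NS^*)\{3\}\neq0$, in which case $B\cong\bbZ_3/3n$.
\end{theorem}

\begin{proof}
Let $\tau\in\Gamma_L\setminus\Gamma_{KL}$. Proposition \ref{prop:lift} and averaging give $B=(B')^\tau$. As $\tau$ is a reflection, $\cB^\tau\cong\bbQ_\ell/\bbZ_\ell$. This settles the case $\ell\neq e$, where $B'=\cB[n]$. For $\ell=e=3$, we must decide whether $\tau$ acts trivially on $B'/\cB[3^m]\cong\bbZ/3$.

Put $Z=(H_\bbQ/H)^{\Gamma_{KL}}$. The composite
\[Z\to(N_\bbQ/N^*)^{G'}\to H^1(G',N^*)\]
has kernel $Z_0$ generated by $(T_\bbQ/T)^{\Gamma_{KL}}$ and the image of $N_\bbQ^{G'}$. By \eqref{eq:lower}, we get $\tau$-equivariant maps
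\[B'/\cB[3^m]\twoheadleftarrow Z/Z_0\hookrightarrow H^1(G',N^*).\]
Let $g$ generate a Sylow $3$-subgroup of $G'$. The last group embeds in $H^1(\langle g\rangle,N^*)$. This is a quotient of $N^*\cap(g-1)N_\bbQ\cong\bbZ_3[\zeta_3]$ killed by $1-\zeta_3$, so it has order at most $3$. Both maps are therefore isomorphisms. Finally, $H^1(G',N^*)^\tau=H^1(G,N^*)=H^1(G,\NS^*)\{3\}$.
\end{proof}

Now take $\ell=2$. For $\tau\in\Gamma_L\setminus\Gamma_{KL}$, let $t_\tau$ generate the $(-1)$-eigenlattice of $\tau$ in $T$. Put $\varepsilon_\tau=1$ if $t_\tau\in(\tau-1)H$, and $\varepsilon_\tau=2$ otherwise.

\begin{theorem}\label{thm:caseIItwo}
Suppose that $K\not\subset L$ and $\ell=2$. Let $R\subset\Gamma_L$ consist of one lift of each element of $G\setminus G'$. Then
\[B=\{x\in B'\mid\varepsilon_\tau\,x\cdot t_\tau\in\bbZ_2\text{ for all }\tau\in R\}.\]
The exponent $2^j$ of $B$ satisfies $j\in\{m,m+1\}$, and $j=m=\ord_2n$ if $2$ is not critical. We have $B\cong\bbZ/2^j\times\bbZ/2$ if $n$ is even and $\varepsilon_\tau=2$ for all $\tau\in R$, and $B\cong\bbZ/2^j$ otherwise.
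\end{theorem}

\begin{proof}
The group $(H_\bbQ/H)^\tau$ is the annihilator of $(\tau-1)H$ under the perfect pairing with values in $\bbQ_2/\bbZ_2$. Hence $B_\tau$ is the annihilator in $\cB=\Hom(T,\bbQ_2/\bbZ_2)$ of
\[T\cap(\tau-1)H=\varepsilon_\tau\bbZ_2t_\tau.\]
In particular $B_\tau\cong\bbQ_2/\bbZ_2\times\bbZ/\varepsilon_\tau$. The surface $A$ is not exceptional, so Theorem \ref{thm:intersection} gives $B=B'\cap\bigcap_{\tau\notin\Gamma_{KL}}B_\tau$. The group $\Gamma_0$ fixes all lifts of elements of $B'$, so $B'\cap B_\tau$ depends only on $\tau\Gamma_0$. This proves the formula.

We have $B'\subset\cB[2^{m+1}]$, and $B'=\cB[2^m]$ if $2$ is not critical. If $m\geq1$ and $t\in T^*$ is primitive and fixed by some $\tau\in R$, then $2^{-m}t$ is fixed by $\Gamma_L$ modulo $T$. It gives an element of $B$ of order $2^m$. Lastly, $B$ is non-cyclic exactly when it contains $\cB[2]$, and $B'$ contains $\cB[2]$ exactly when $n$ is even.
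\end{proof}

This completes the proof of Theorem \ref{thm:main}. It also shows that $\Brt(A)$ always belongs to the list in Theorem \ref{thm:list}.

\section{Products of CM elliptic curves}\label{products}

Let $E$ and $E'$ be elliptic curves over $L$ with complex multiplication by the orders of conductors $f$ and $f'$ in $K$, and let $A=E\times E'$. Then $\NS=U\oplus\Hom(\overline E,\overline E')$, where $U$ is a hyperbolic plane with trivial Galois action. The discriminant $D$ is that of $\cO_F$, where $F=\operatorname{lcm}(f,f')$ \cite[\S2]{BJN}.

Let $\psi_E$ and $\psi_{E'}$ be the Gr\"ossencharacters over $KL$. Then $\psi=\psi_E\psi_{E'}$. The group $\Gamma_{KL}$ acts on $\Hom(\overline E,\overline E')$ through $\psi_{E'}/\psi_E$, so $G'$ is cyclic. Formula \eqref{eq:beta} becomes
\begin{equation}\label{eq:bproduct}
b(\frq)=\begin{cases}|\psi_E(\frq)-\overline{\psi_E(\frq)}|^2/|D|&\text{if }\psi_E(\frq)=\psi_{E'}(\frq),\\[2pt]
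|\psi_E(\frq)-\overline{\psi_{E'}(\frq)}|^2&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thm:product}
Let $A=E\times E'$ be as above. Then $e=2$ only if $|G'|=4$, and $e=3$ only if $|G'|=3$.
\begin{enumerate}
\item If $K\subset L$, then $\Brt(A)\cong\bbZ/n\times\bbZ/en$.
\item If $K\not\subset L$, then the odd part of $\Brt(A)$ is as in Theorem \ref{thm:main}, and $\Brt(A)\{2\}=0$ if $\beta$ is odd. If $\beta$ is even, the action of $\Gamma_L$ on $A[2]$ factors through $G$. Let $s$ count the elements of $G\setminus G'$ which act trivially on $\NS/2$ but not on $A[2]$, and put $\nu=\ord_2(en)$. Then
\[\Brt(A)\{2\}\cong\begin{cases}\bbZ/2^\nu\times\bbZ/2&\text{if }A[2]\subset A(L),\\ 0&\text{if }s\geq2,\\ \bbZ/2^\nu&\text{otherwise.}\end{cases}\]
\end{enumerate}
\end{theorem}

\begin{proof}
If $e>1$, a lift $\sigma$ of a generator of $G'$ lies outside $\Gamma(e)$, so $c(\sigma)=e$. If $|G'|=2$, then every number in \eqref{eq:bproduct} is a rational square and $e=1$. This proves the first assertion. Part (1) follows from Theorem \ref{thm:caseI}.

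For (2), take $\ell=2$ and assume that $\beta$ is even. Put $W=\Hom(T_2E,T_2E')$, the orthogonal complement of $U$ in $H$, and $M=N\cap W$. An element of $\Gamma_L$ acts trivially on $W/2$ if and only if it acts trivially on $A[2]$. For $\gamma\in\Gamma_0$ we have $B_\gamma\neq0$. So $k(\gamma)\geq1$ and $(\gamma-1)H\subset2T$. Hence $\Gamma_0$ acts trivially on $A[2]$.

An even $\bbZ_2$-lattice of rank two is either unimodular or has only even pairings. In the first case, every reflection of it is non-trivial modulo $2$. If $D$ is odd, this applies to both $T$ and $M$. If $D$ is even, then $T/2=(T/2)^\perp=M/2$ inside $W/2$. In either case, an element $\tau\notin\Gamma_{KL}$ is trivial on $T/2$ if and only if it is trivial on $\NS/2$.

Such a $\tau$ acts on $W$ as an involution. Its $(-1)$-eigenlattice $W^-$ has rank two, and $(1-\tau)W=2(W^-)^*$. This equals $2W^-$ if $W^-$ is unimodular, and $W^-$ otherwise. So $\varepsilon_\tau=2$ exactly when $\tau$ is trivial on $A[2]$. Call $\tau$ \emph{bad} if its image in $G$ is counted by $s$. Since $(\tau-1)T$ is $2\bbZ_2t_\tau$ or $\bbZ_2t_\tau$ according as $\tau$ is or is not trivial on $T/2$, we find that
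\[B_\tau=\cB^\tau\ \text{ if $\tau$ is not bad},\qquad B_\tau=t_\tau^\perp\cong\bbQ_2/\bbZ_2\ \text{ if $\tau$ is bad}.\]

Suppose that $s\geq2$, and let $\tau,\tau'$ be bad with distinct images in $G$. Then $D$ is even. The element $\sigma=\tau'\tau^{-1}$ acts on $M$ by a non-trivial root of unity which is trivial modulo $2$, that is, by $-1$. So $u(\sigma)\equiv-1\pmod\delta$. We claim that $t_\tau$ and $t_{\tau'}$ generate $T$, which gives $B=0$. If $8\mid D$, then $u(\sigma)-1\in2\cO^\times$, and the claim follows from
\[2T=(\sigma-1)T\subset(\tau-1)T+(\tau'-1)T=\langle2t_\tau,2t_{\tau'}\rangle.\]
If $\ord_2D=2$, write $M=\bbZ_2y^+\oplus\bbZ_2y^-$ with $\tau y^\pm=\pm y^\pm$. The squares of $y^+$, $y^-$ and $t_\tau$ have valuation $1$. As $T/2=M/2$, the vector $t_\tau$ is congruent to $y^+$ or $y^-$ modulo $2W$. In the second case $\frac12(t_\tau+y^-)\in W^-$ would have odd pairing with $t_\tau$, which is impossible for bad $\tau$. So $t_\tau\equiv y^+$. Likewise $t_{\tau'}\equiv y^-$, and the claim follows.

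Suppose next that $s\leq1$ and $e=2$. Then $K=\bbQ(i)$, and a generator of $G'$ acts on $M$ as $\pm i$. It is non-trivial on $M/2=T/2$, so $n$ is odd and $B'\cong\bbZ/2$. Conjugation by it fixes no element of $G\setminus G'$, so $s\neq1$. Thus $B=(B')^\tau=B'$, as stated.

Suppose finally that $s\leq1$ and $e\neq2$. Then $B'=\cB[2^\nu]$ with $\nu\geq1$, and $\Gamma_{KL}$ is trivial on $T/2$. If $\tau$ is bad, then $B=B'\cap B_\tau\cong\bbZ/2^\nu$. If $s=0$, then $B=(B')^\tau$ is dual to $T/(2^\nu T+(\tau-1)T)$. This is $\bbZ/2^\nu\times\bbZ/2$ if the elements outside $\Gamma_{KL}$ are trivial on $T/2$, and $\bbZ/2^\nu$ otherwise. These elements generate $\Gamma_L$ and none is bad, so the first alternative means that $A[2]\subset A(L)$.
\end{proof}

\begin{corollary}\label{cor:ringclass}
Suppose that $E$ and $E'$ are isogenous over $KL$. Then
\[\Brt(A)\cong\begin{cases}(\bbZ/n)^2&\text{if }K\subset L,\\ \bbZ/n\times\bbZ/2&\text{if }K\not\subset L\text{ and }A[2]\subset A(L),\\ \bbZ/n&\text{otherwise.}\end{cases}\]
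If $D<-4$, then $n$ is the largest integer with $K[nF]\subset KL$. If $D\in\{-3,-4\}$, then $\ell\mid n$ exactly when $\Gamma_{KL}$ acts on $E[\ell]$ by scalars in $\bbF_\ell$, and in that case $\ord_\ell n$ is the largest $k$ with $K[\ell^k]\subset KL$.
\end{corollary}

\begin{proof}
Here $G'=1$, so $e=1$ and $s\leq1$. If $A[2]\subset A(L)$, then $n$ is even by Proposition \ref{prop:lift}. The displayed formula follows from Theorem \ref{thm:product}.

For the rest we adapt the argument of \cite[\S2.1]{Newton}. The action of $\Gamma_{KL}$ on the torsion of either curve is given by the same character $\rho_E$, which therefore takes values in $\hO_F^\times$. By \eqref{eq:bproduct}, an integer $r$ divides $n$ if and only if $\rho_E$ takes values in $\hO_{rF}^\times$. On the other hand, $\psi_E(\frq)$ generates the norm of $\frq$ from $KL$ to $K$. By Artin reciprocity and the Chebotarev density theorem, $K[c]\subset KL$ if and only if $\rho_E$ takes values in $\cO_K^\times\hO_c^\times$. If $c_0\mid c$ and $\cO_{c_0}^\times=\{\pm1\}$, then $\hO_{c_0}^\times\cap\cO_K^\times\hO_c^\times=\hO_c^\times$. Apply this with $c_0=F$ when $D<-4$, and with $c_0=\ell$ when $D\in\{-3,-4\}$ and $\ell\mid n$.
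\end{proof}

\section{Examples}\label{examples}

Fix $r\geq1$. The first three examples realise all the groups in Theorem \ref{thm:list}. By the class number formula for orders \cite[Theorem 7.24]{Cox}, we have $K[r\ell]\neq K[r]$ for every prime $\ell$, provided that $2$ does not split in $K$ and $\cO_r^\times=\{\pm1\}$.

\begin{example}\label{ex:square}
Let $K$ be $\bbQ(\sqrt{-2})$ or $\bbQ(\sqrt{-11})$, and let $E/\bbQ$ have complex multiplication by $\cO_K$. Take $A=E\times E$ over $K[r]$ or $K[r]\cap\bbR$. Then $n=r$ by Corollary \ref{cor:ringclass}. Over $K[r]$ we obtain $(\bbZ/r)^2$. Now work over $K[r]\cap\bbR$. For $K=\bbQ(\sqrt{-11})$, complex conjugation acts non-trivially on $\cO_K/2$ and hence on $E[2]$, so we obtain $\bbZ/r$. For $K=\bbQ(\sqrt{-2})$, the points of $E[2]$ are real because $j(E)=8000>1728$. If $r$ is even they are defined over $K[r]$, so we obtain $\bbZ/r\times\bbZ/2$.
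\end{example}

\begin{example}\label{ex:two}
Take $K=\bbQ(\sqrt{-2})$, $L=K[r]$ and $E$ as in Example \ref{ex:square}. The group $\hO_r^\times/\hO_{4r}^\times$ is cyclic of order $4$, generated by the $2$-adic unit $1+r\sqrt{-2}$. So $\rho_E$ gives a surjection $\eta:\Gamma_L\to\bbZ/4$. Let $A$ be the twist of $E\times E$ by $\eta$, where $1\in\bbZ/4$ acts by $(P,Q)\mapsto(-Q,P)$. This automorphism has determinant $1$, so the twist does not change $\psi$.

The lattice $\NS$ consists of the Hermitian matrices over $\cO_K$, with diagonal entries $a,d$ and off-diagonal entries $x\pm y\sqrt{-2}$. Its form is $2(ad-x^2-2y^2)$. The group $G$ has order $2$, and its generator $g$ sends $(a,d,x,y)$ to $(d,a,-x,y)$. Thus $[(\NS^*)^g:\NS^g]=4$, whereas $|D|=8$. So the twist doubles $b(\frq)$ when $\eta(\frq)$ is odd. When $\eta(\frq)$ is even, $b(\frq)$ is unchanged and has $2$-adic valuation at least that of $4r^2$. Therefore $\beta=2r^2$ and $\Brt(A)\cong\bbZ/r\times\bbZ/2r$.
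\end{example}

\begin{example}
Take $K=\bbQ(\sqrt{-3})$ and $L=K[r]$. There is a curve $E/L$ with $j(E)=0$ such that $E\times E$ has $n=r$. For $r=1$ we can take $y^2=x^3+3$, by \cite[\S3]{Newton}. For $r>1$, start from any curve with $j=0$. Its character takes values in $\cO_K^\times\hO_r^\times=\mu_3\times\hO_r^\times$, and a cubic twist removes the first component. Then $r\mid n$ and $K[n]\subset K[r]$, so $n=r$.

Let $\eta:\Gamma_L\to\hO_r^\times/\hO_{3r}^\times\cong\mu_3$ be the surjection given by $\rho_E$. Let $A$ be the product of the twists of $E$ by $\eta$ and $\eta^{-1}$. Again $\psi$ is unchanged, and \eqref{eq:bproduct} shows that $b(\frq)$ is tripled exactly when $\eta(\frq)\neq1$. As in Example \ref{ex:two}, we get $\beta=3r^2$ and $\Brt(A)\cong\bbZ/r\times\bbZ/3r$.
\end{example}

The last example shows that the exception in Theorem \ref{thm:localglobal} is needed.

\begin{example}\label{ex:bolza}
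The curve $y^2=x^5-x$ is classically known to have geometric automorphism group $\GL_2(\bbF_3)$. Its Jacobian $J$ is geometrically isomorphic to $E\times E$, where $E$ has complex multiplication by $\bbZ[\sqrt{-2}]$. Let $h$ be the theta class. Since $h^2=2$ and $D=-8$, the even lattice $P=h^\perp$ has $|\det P|\in\{4,16\}$. The group $\GL_2(\bbF_3)/\{\pm1\}\cong S_4$ acts on $P$ as the rotation group of a cube. Even lattices of the primitive, face-centred and body-centred cubic types have determinants $8k^3$, $4k^3$ and $128k^3$, with $k\in\bbZ$. Hence
\[\NS=\bbZ h\oplus P,\qquad P=\{x\in\bbZ^3\mid x_1+x_2+x_3\text{ even}\},\]
where $P$ carries the negative of the standard form. So $\Delta\cong\bbZ/2\times\bbZ/4$, and the second factor $P^*/P$ is generated by any of the vectors $(\pm\frac12,\pm\frac12,\pm\frac12)$.

Let $g_1,g_2,g_3$ be the half-turns about $a_1=(0,0,2)$, $a_2=(1,1,0)$ and $a_3=(1,-1,0)$. Let $\widetilde G\subset\GL_2(\bbF_3)$ be the preimage of the group they generate; it has order $8$. Choose $L\supset K$ over which the automorphisms, the isomorphism $J\cong E\times E$ and the points of $E[2]$ are defined. Let $A$ be the twist of $J$ by a surjection $\Gamma_L\to\widetilde G$. The $a_i$ and $\frac12(a_1+a_2+a_3)$ generate $P$, so $A$ is exceptional and $\Brt(A)\{2\}=0$.

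Take $\ell=2$. For $J$ we have $u\equiv1\pmod{2\delta}$, so for $A$ we have $u(\sigma)\equiv\pm1\pmod{2\delta}$. The sign is that by which $\sigma$ acts on $P^*/P$. It is $+$ above $1$ and $g_1$, and then $\cB[2]\subset B_\sigma$. It is $-$ above $g_2$ and $g_3$. In that case $\Delta_\sigma=P^*/P$, since $(\frac12,-\frac12,\frac12)\perp a_2$ and $(\frac12,\frac12,\frac12)\perp a_3$. Let $t\in T^*$ lift a generator of $P^*/P$. Then $t/2$ defines a class $\alpha$ of order $2$ which lies in every $B_\sigma$.

At a good prime $\frp\nmid2$, inertia acts trivially on $H$, so the decomposition group fixes a lift of $\alpha$. The proof of Proposition \ref{prop:lift} applies over $L_\frp$, because $H^2(L_\frp,A^\vee)=0$ \cite[Corollary I.3.4]{Milne}. Thus $\alpha$ comes from $\Br(A\times_LL_\frp)$ for almost all $\frp$, but not from $\Br(A)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AN} M.~Alaa Tawfik and R.~Newton, \emph{Transcendental Brauer--Manin obstructions on singular K3 surfaces}, arXiv:2311.00650.

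\bibitem{BJN} F.~Balestrieri, A.~Johnson and R.~Newton, \emph{Explicit uniform bounds for Brauer groups of singular K3 surfaces}, Ann. Inst. Fourier 73 (2023); arXiv:2006.14907.

\bibitem{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{Descente galoisienne sur le groupe de Brauer}, J. reine angew. Math. 682 (2013), 141--165.

\bibitem{Cox} D.~A.~Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.

\bibitem{GS} D.~Gvirtz and A.~N.~Skorobogatov, \emph{Cohomology and the Brauer groups of diagonal surfaces}, Duke Math. J. 171 (2022).

\bibitem{HKY} A.~Hoshi, K.~Kanai and A.~Yamasaki, \emph{Norm one tori and Hasse norm principle}, Math. Comp. 91 (2022); arXiv:1910.01469.

\bibitem{IS} E.~Ieronymou and A.~N.~Skorobogatov, \emph{Odd order Brauer--Manin obstruction on diagonal quartic surfaces}, Adv. Math. 270 (2015), 181--205.

\bibitem{Kun} B.~\`E.~Kunyavskii, \emph{Arithmetic properties of three-dimensional algebraic tori}, J. Soviet Math. 26 (1984), 1898--1901.

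\bibitem{Milne} J.~S.~Milne, \emph{Arithmetic duality theorems}, second edition, BookSurge, 2006.

\bibitem{Monnet} S.~Monnet, \emph{Explicit bounds on the transcendental Brauer group of K3 surfaces with principal complex multiplication}, arXiv:2502.08723.

\bibitem{Newton} R.~Newton, \emph{Transcendental Brauer groups of products of CM elliptic curves}, J. Lond. Math. Soc. 93 (2016), 397--419; with corrigendum, arXiv:1501.04519.

\bibitem{PS} A.~Petrov and A.~N.~Skorobogatov, \emph{On spectral sequences for semiabelian varieties over non-closed fields}, arXiv:2411.15353.

\bibitem{Ribet} K.~A.~Ribet, \emph{Galois action on division points of abelian varieties with real multiplications}, Amer. J. Math. 98 (1976), 751--804.

\bibitem{SM} T.~Shioda and N.~Mitani, \emph{Singular abelian surfaces and binary quadratic forms}, in Lecture Notes in Math. 412, Springer, 1974, 259--287.

\bibitem{SZ08} A.~N.~Skorobogatov and Yu.~G.~Zarhin, \emph{A finiteness theorem for the Brauer group of abelian varieties and K3 surfaces}, J. Algebraic Geom. 17 (2008), 481--502.

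\bibitem{SZ12} A.~N.~Skorobogatov and Yu.~G.~Zarhin, \emph{The Brauer group of Kummer surfaces and torsion of elliptic curves}, J. reine angew. Math. 666 (2012), 115--140.

\bibitem{Valloni} D.~Valloni, \emph{Complex multiplication and Brauer groups of K3 surfaces}, Adv. Math. 385 (2021).

\end{thebibliography}

\end{document}
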